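\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\title{Prescribed non-periodic long-range order for exponentially decaying interactions at positive temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} Every subshift of polynomial complexity on $\Z^3$ occurs as long-range order of an exponentially decaying interaction at positive temperature. All translation-invariant Gibbs states of our models decompose into states with no period in any direction. Some of these orders are impossible for finite-range interactions, and some orders of quasi-polynomial complexity are impossible for exponentially decaying ones.

\section{Introduction}

Quasicrystals \cite{SBGC} are ordered but not periodic. They raise two questions for statistical mechanics: can short-range forces maintain such order at positive temperature, and which kinds of order can they maintain? We study the second question for classical lattice gases on $\Z^3$.

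A configuration assigns to each site an element of a finite set $S$. An interaction is a translation-invariant family of functions $\Phi_\Lambda$ on $S^\Lambda$, with $\Lambda$ finite. It decays exponentially if, for some $\kappa>0$,
\[
\|\Phi\|_\kappa=\sum_{\Lambda\ni0}e^{\kappa\,{\rm diam}\,\Lambda}\sup|\Phi_\Lambda|<\infty .
\]
The inverse temperature $\beta$ is included in $\Phi$. The structure to be produced is a non-empty subshift $X\subset A^{\Z^3}$, that is, a closed translation-invariant set, with $A$ finite. Its complexity $p_X(n)$ is the number of its patterns on a cube of side $n$. A translation-invariant Gibbs state \emph{realizes} an invariant probability measure $\nu$ on $X$ if it is carried to $\nu$ by a measurable map commuting with translations. In our examples this map is tail measurable, so it is constant in each pure phase.

\medskip\noindent The closest earlier results are these.

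\smallskip\noindent 1) At zero temperature, finite-range interactions can force non-periodic order in two dimensions \cite{Rad86}. In one dimension, fast decaying interactions can force any strictly ergodic measure \cite{Aub,Rad91}.

\smallskip\noindent 2) At positive temperature, slowly decaying summable interactions give Thue-Morse order \cite{EM}. Arbitrary subshifts have been obtained from interactions which are not summable \cite{CKQ}.

\smallskip\noindent 3) Van Enter, Mi\c{e}kisz and Zahradn\'{\i}k \cite{EMZ}, using \cite{HZ}, treated exponentially decaying interactions on $\Z^3$. Their order is a one-dimensional sequence repeated in the other two directions. They left open non-periodicity in all three directions, and the exclusion of other translation-invariant Gibbs states.

\smallskip\noindent 4) Mi\c{e}kisz and Taati \cite{MT} obtained a finite-range model on $\Z^4$ by repeating Ammann tilings in two extra directions. It also has a periodic phase. Thermally stable hierarchical memories in the plane were constructed in \cite{BDLT}.

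\medskip
We show that no extra directions are needed, and that the order can be chosen freely subject to a bound on its complexity. If $p_X$ grows at most polynomially, then one exponentially decaying interaction on $\Z^3$ realizes every invariant measure on $X$ (Theorem 1). This covers self-similar substitution systems and codings of torus rotations by polytopes with arbitrary parameters. The subshift need not have matching rules or be computable. We add three comments.

\smallskip\noindent 1) The infinite range is necessary, and the complexity bound cannot be relaxed very far (Theorem 2). Finite range and fast decay therefore differ at positive temperature as well, contrary to an expectation in \cite{EMZ}.

\smallskip\noindent 2) As in \cite{EMZ}, the interaction is many-body and contains a small correction which depends on the temperature. Our models have further pure phases besides those which carry $X$. We prove that all translation-invariant Gibbs states are small perturbations of non-periodic ground states, but not that they all carry $X$.

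\smallskip\noindent 3) Storing information in ferromagnetic planes and acting on it by weak terms is the idea of \cite{EMZ}. Our removal of defects scale by scale follows \cite{Gacs,DRS,BH}. It uses spanned boxes as in \cite{AL} and an entropy bound as in \cite{FS}. Building a Gibbs state from normalized kernels is familiar from probabilistic cellular automata \cite{GKLM}; here the kernels run through scales instead of time. Theorem 2 is related to the complexity bounds for tilings in \cite{DLS,DR}.

\section{The example}

Fix $X$ with $p_X(n)\le n^a$ for $n\ge2$, and fix $\epsilon\in(0,1)$. Directions are labelled $i=0,1,2$ modulo $3$, and ``above'' refers to increasing coordinates. We use the maximum norm. The cube of radius $r$ about $v$ is $Q_r(v)$, and the size $|B|$ of a box is the number of sites on its longest side. Constants $c,C>0$ may change from line to line and do not depend on $\beta$.

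A spin consists of three \emph{address} letters $\alpha^i$ and three \emph{data} letters $d^i$. The address divides space into a hierarchy of cells. The data in each cell encode a pattern of $X$ and pass its parts on to the subcells. A pattern on a cell of size $N$ takes only $O(\log N)$ letters to encode, so interactions of strength $N^{-0.001}$ can read it.

\subsection{Ground-state configurations}

\noindent{\bf Addresses.} Take powers of two $M\ge8/\epsilon$ and $n_0$. Put $w_0=n_0$ and, for $m\ge1$,
\[
n_m=Mm^2n_{m-1},\qquad w_m=2n_{m-1}.
\]
We take $n_0$ so large, depending on $a$ and $M$, that
\begin{equation}\label{scales}
n_m^{0.999}\le w_g\le n_g\le n_m^{1.001}\qquad(|g-m|\le3),
\end{equation}
and that the numerical factors and powers of $\log n_m$ met below are less than $n_m^{0.001}$.

Let $I_m$ be a word of length $w_m$ with two rows. The first row is the beginning of the list of binary numerals $\#1\#10\#11\ldots$. The second repeats $\#$ followed by the numeral of $m$. The last letter of $I_m$ carries an \emph{end mark}. Let $W_0=I_0$, and let $W_m$ consist of $Mm^2-2$ copies of $W_{m-1}$ followed by $I_m$. It has length $n_m$. A word is \emph{legal} if it is a subword of some $W_m$ together with a third row which is a subword of the Thue-Morse sequence. The third row only serves to exclude periods.

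End marks divide a word into \emph{intervals}. A copy of $I_m$ is an interval of \emph{generation} $m$, and it is the top of a \emph{block} $W_m$. The \emph{offset} of a position is its distance from the bottom of its interval.

Put $R_m=C_a\lceil\log_2n_m\rceil$, where $C_a$ is a large integer depending only on $a$. In a legal word, consider the letters within distance $R_m/2$ of a position which belong to its own interval. In each of the first two rows they contain a complete numeral, or show that the numerals there are long. So they tell whether the generation is at most $m+2$ and whether the offset is less than $w_{m+2}$, and they give these numbers if so. We call this the \emph{reading} at the position. Two neighbouring readings are taken inside one window of radius $R_m$, which gives the following.

\smallskip\noindent{\bf (A)} {\it Suppose all windows of radius $R_m$ centred in a segment are legal. Then consecutive readings in it are related as in a legal word. Its intervals are copies of $I_g$ with $g\le m+2$, or are longer than $w_{m+2}$. For $1\le g\le m+2$, the interval just below $I_g$ is $I_{g-1}$.}

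\smallskip
The address is \emph{clean} on a box if, for each $i$, $\alpha^i(v)$ depends only on $v_i$ and forms a legal word. An interval of generation $g$ in direction $i$ is said to have \emph{level} $3g+i$.

\medskip\noindent{\bf Data.} The data letters are $0,1,\#$ and a blank. Suppose the address is clean. A \emph{plate} of $d^i$ is the product of one position in direction $i$ with intervals in directions $i+1$ and $i+2$. It has \emph{order} $k\ge3$ if these intervals have levels $k$ and $k+1$, respectively. Other plates have no order. Plates of order $k$ are stacked into \emph{tubes} along direction $i\equiv k+2$. A \emph{cell} of order $k$ is a product of three blocks whose top intervals have levels $k,k+1,k+2$.

Let $m=\lfloor k/3\rfloor$, and let $u$ range over the patterns of $X$ on a cell of order $k$. For $0\le t\le n_{m+1}$ choose words $z_{u,t}$ of a common length $P_k$. They are to be distinct and free of blanks, and $z_{u,t+1}$ must arise from $z_{u,t}$ by putting a letter in front and dropping the last one. One can take the windows of a string of numbered labels, each made of $\#$, a binary name of $u$ and a serial number. So $P_k$ can be a power of two which is at most $R_{m-1}/2$ and divides $w_{m-1}$ and $w_m$. For $t<n_{m+1}$ let $f_k(z_{u,t})$ be the letter put in front. Let $f_k$ be blank on all other words.

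The \emph{register} of $d^i$ at $v$ is $(d^i(v+e_i),\ldots,d^i(v+P_ke_i))$. The \emph{rule} for $d^i(v)$ requires a blank on plates with no order. On a plate of order $k$ it depends on the level of $v$ in direction $i$.

\begin{itemize}
\item \emph{Hold} (level $k-1$, if $k\ge4$): $d^i(v)=d^i(v+P_ke_i)$. The register rotates, and is restored after a whole interval. Rotating it back according to the offset gives its value at the top of the interval, the \emph{entry register}.
\item \emph{Feed} (level $k+2$): here $d^{i+1}$ has order $k+1$ and is holding. We call it the \emph{parent}. Let $z$ be its entry register, computed at $v$. Then $d^i(v)$ is letter number $1+({\rm offset}\bmod P_k)$ of $G_k(z)$, with the offset taken in direction $i$. Thus the register just below the interval is $G_k(z)$.
\item \emph{Run} (any other level): $d^i(v)$ is $f_k$ of the register.
\end{itemize}
Here $G_k(z_{u,(s-1)(n_m-w_m)})=z_{u_s,0}$, where $u$ is a pattern on a cell of order $k+1$ and $u_s$ is its restriction to the $s$-th subcell of order $k$ from the top. On all other words $G_k$ is the blank word. Tubes have a short memory:

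\smallskip\noindent{\bf (B)} {\it Suppose the rule of order $k$ holds at $v+te_i$ for $0\le t\le n_m^{1.01}$, with legal windows of radius $R_m$. Then $d^i(v)$ is determined by the readings of generations $m-1,m,m+1$ there, and by the parent's registers at no more than $P_k$ of these sites. Which sites these are depends only on those readings.}

\smallskip
This is clear if $v$ is a feed site. If a feed site occurs with $0<t\le n_m^{1.01}-P_k$, use the lowest $P_k$ sites of the nearest feed interval. Otherwise (A) and (\ref{scales}) show that the segment has more than $n_{m+1}+P_k$ run steps, separated by complete holds. These make any register blank.

\medskip\noindent{\bf Checks.} We impose three kinds of local conditions.
\begin{itemize}
\item \emph{Bond checks}, of weight $1$. For $l\ne i$ they require $\alpha^i(v)=\alpha^i(v+e_l)$. They also require $d^i(v)=d^i(v+e_l)$, unless $\alpha^l(v)$ has an end mark.
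\item \emph{Cube checks}. For each $R\ge1$ they require that the address be clean on $Q_R(v)$.
\item \emph{Rule checks}, for each generation $m\ge0$. Suppose the address is clean on $Q_{R_m}(v)$. They then require the rule at $v$ for each $d^i$ whose plate is read to have a side of generation $m$. This involves only $Q_{R_m}(v)$ and generations $m-1,m,m+1$.
\end{itemize}
A cube or rule check on a cube of size $s$ has weight $e^{-\delta s}$. We fix $\delta>0$ so small that checks of radius $R_m$ weigh at least $n_m^{-0.001}$. A failing check is a \emph{fault}. Let $Y$ be the subshift of configurations without faults. Because of the Thue-Morse rows, no element of $Y$ has a non-zero period.

Call a clean address on $\Z^3$ \emph{regular} if every finite set lies in a cell. For $x\in X$ and a regular $\alpha$, define $y(x,\alpha)$ as follows. Plates with no order are blank. In the feed interval at the top of each cell write $z_{u,0}$, where $u$ is the pattern of $x$ on the cell. Continue downwards by holding and running. A tube enters the $s$-th hold interval of its cell after $(s-1)(n_m-w_m)$ run steps, where $m$ is the generation of that interval. So the feed rule holds, and $y(x,\alpha)\in Y$. The construction commutes with translations, and $x$ can be read back from the cells.

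\subsection{The Hamiltonian and the theorems}

A box has \emph{stage} $j\ge1$ if $2^{j-1}\le|B|<2^j$. A check is \emph{visible} at stage $j$ if its size is at most $\rho_j=\rho_0+4j\delta^{-1}\ln2$. For large $\rho_0\ge2R_0+1$ we have three facts.
\begin{itemize}
\item The invisible checks meeting a box of stage $j$ weigh at most $1/200$ in total.
\item Every visible check weighs at least $c2^{-4j}$.
\item Checks of radius $R_m$ are visible once $2^j\ge n_m^{0.001}$.
\end{itemize}
Let $F_j(V)$ be the total weight of the faults contained in $V$ and visible at stage $j$. Put $b_j=b_02^{j/4}$, with $b_0$ so large that $b_j\ge2\rho_j$. For a box $B$ of stage $j$, let $B^+$ be its $b_j$-neighbourhood and put $E_B=F_j(B^+)$.

A cube $Q$ of stage $j$ is a \emph{seed} if $F_j(Q)\ge|Q|/100$. The \emph{spanned} boxes are the seeds and the boxes obtained from them by repeated merging. Two spanned boxes may be merged into their bounding box if their distance is at most $b_j$, where $j$ is the smaller of their stages. A spanned box $B$ of stage $j$ is \emph{removable} if

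\smallskip\noindent (R1) every spanned box of stage $j'\le j$ within distance $b_{j'}$ of $B$ lies in $B$;

\noindent (R2) the configuration can be changed inside $B$ so that $F_j(B^+)=0$.

\smallskip\noindent Distinct removable boxes of stage $j$ are more than $b_j$ apart. Let $D_j$ be the map which replaces the contents of each of them by the lexicographically first filling allowed by (R2). Write $\sigma_0=\sigma$ and $\sigma_j=D_j\sigma_{j-1}$. These maps commute with translations. There is a constant $D$ such that removability at stages up to $j$, and the action of $D_j$, are decided within distance $D2^j$. Hence $\sigma_j(v)$ depends only on $\sigma$ in $Q_{2D2^j}(v)$.

For a check $\chi$, let $j(\chi)$ be the least $j\ge1$ such that its size is at most $\rho_j+2^j$. Our Hamiltonian is
\begin{equation}\label{ham}
H(\sigma)=\sum_\chi{\rm weight}(\chi)\,{\bf1}\big[\chi\text{ fails in }\sigma_{j(\chi)-1}\big].
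\end{equation}
The range of each term is at most a constant times the size of $\chi$, so $H$ decays exponentially. If all terms vanish, then by induction $\sigma_j=\sigma$ for all $j$. So the configurations on which all terms vanish are exactly those of $Y$.

\begin{theorem}
For all large $\beta$ there is an interaction $\Psi_\beta$, with $\|\Psi_\beta\|_1\to0$ as $\beta\to\infty$, such that the Gibbs states of $\beta H+\Psi_\beta$ have the following properties. Here $\pi(\sigma)=\lim_j\sigma_j$. This map is defined on an invariant tail event, is tail measurable there, and commutes with translations.

\smallskip\noindent {\rm(i)} For every $y\in Y$ there is a Gibbs state $\mu_y$ such that $\pi=y$ almost surely and $\mu_y(\sigma(v)\ne y(v))\le e^{-c\beta}$ for all $v$.

\smallskip\noindent {\rm(ii)} In every translation-invariant Gibbs state, $\pi\in Y$ almost surely, and $\sigma(0)\ne\pi(\sigma)(0)$ has probability at most $e^{-c\beta}$. Almost every state in its extremal decomposition has no non-zero period. Every invariant measure on $Y$ is the law of $\pi$ in some translation-invariant Gibbs state.

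\smallskip\noindent {\rm(iii)} Every invariant measure $\nu$ on $X$ is realized by a translation-invariant Gibbs state $\mu$ through a tail measurable map $\xi$. There is a local observable $\varphi$, independent of $\nu$ and $\beta$, such that $\mu(\varphi(\sigma)\ne\xi(\sigma)(0))\le\epsilon$.
\end{theorem}

\begin{theorem}
{\rm(a)} There is an invariant measure on a subshift of polynomial complexity which is realized by no translation-invariant Gibbs state of a finite-range interaction on $\Z^3$.

\noindent{\rm(b)} For every $b>3$ there is an invariant measure on a subshift with $\log p_X(n)=O((\log n)^b)$ which is realized by no translation-invariant Gibbs state of an exponentially decaying interaction on $\Z^3$.

\noindent In both parts the interaction may have any finite spin space.
\end{theorem}

\subsection{A Peierls estimate}

Let $\Omega_j$ be the set of configurations with no removable box of stage at most $j$. Thus $\Omega_0$ contains all configurations.

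\begin{lemma}\label{L1}
{\rm(a)} There is $c_0\in(0,1/100]$ such that $F_j(B)\ge c_0|B|$ for every spanned box $B$ of stage $j$. {\rm(b)} $D_j$ maps $\Omega_{j-1}$ into $\Omega_j$.
\end{lemma}

\begin{proof}
(a) By Vitali's covering argument, $B$ contains disjoint seeds whose threefold enlargements cover all seeds in $B$. Merge these enlargements for as long as the merging rule allows. A box obtained from seeds of total size $s$ has size at most $f(s)=K(2s-\sqrt s)$, for a large constant $K$. Indeed, if $s_1\le s_2$ then
\[
f(s_1+s_2)-f(s_1)-f(s_2)\ge K\sqrt{s_1}/2,
\]
while the gap bridged is at most $b_0(4Ks_1)^{1/4}$. By induction on its construction, every spanned box inside $B$ lies in one of the final boxes. Hence $|B|\le200KF_j(B)$.

(b) Let $\sigma\in\Omega_{j-1}$ and $y=D_j\sigma$, and consider boxes of stage at most $j$. No visible fault is created, so a box spanned in $y$ is spanned in $\sigma$. It does not lie in a removed box, since those contain no visible faults in $y$. Conversely, let $B$ be spanned in $\sigma$ and not lie in a removed box. By (R1), $B^+$ misses all removed boxes, so $B$ is spanned in $y$.

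Now suppose $B$ is removable in $y$. As $B^+$ misses the removed boxes, (R2) holds for $B$ in $\sigma$. The spanned boxes relevant to (R1) meet $B^+$, so they are the same in $\sigma$ and in $y$. Thus $B$ is removable in $\sigma$ and was not removed, which is impossible.
\end{proof}

For large $L$ let $h=h(L)$ be the least integer with $2^h\ge8L^{0.01}/c_0$. The cubes $Q_r$ in the next lemma have a common centre.

\begin{lemma}\label{L2}
Let $L$ be large, and suppose $F_h(Q_L)<L^{0.01}$ in $\sigma$. Then there is a configuration $y$ with $F_h(Q_{L/2})=0$ such that every site of $Q_{L/4}$ at which $\sigma\ne y$ lies in a seed of $\sigma$ of stage at most $h$.
\end{lemma}

\begin{proof}
Visible checks weigh at least $cL^{-0.04}$.

\emph{Step 1: the address of $y$.} In each section of $Q_L$ normal to $e_i$, the rows and columns without faulty bonds carry one common letter $\alpha^i$. Give this letter to the whole section in $y$. A \emph{blot} is a connected set, maximal within a section, on which $\alpha^i$ differs in $\sigma$ and $y$. Its \emph{extent} is the size of its bounding rectangle.

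Each row or column meeting a blot contains a faulty bond leading out of it. So a blot of extent $t$ has at least $t$ faulty bonds of its own, and the blots contain at most $L^{0.02}$ sites in all. If a visible cube check in $Q_L$ failed in $y$, then $L^2$ translates of it would fail in $y$. Almost all of them would miss the blots and fail in $\sigma$, which exceeds the allowed weight. So $y$ passes these checks.

\emph{Step 2: the data of $y$.} Let $m_*$ be the largest $m$ with $n_m\le L^{1/2}$. A plate of $y$ is \emph{wide} if neither side has generation at most $m_*$. If a wide plate meets $Q_{0.9L}$, its part in $Q_L$ has sides longer than $L^{0.49}$. Its rows and columns without blot sites or faulty bonds carry one common value in $\sigma$, which we give to the plate in $y$.

Call a site \emph{wrong} for $d^i$ if $d^i$ differs there in $\sigma$ and $y$. A wrong site of a wide plate lies in an exceptional row and an exceptional column. So wide plates have at most $CL^{0.06}$ wrong sites in all.

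Suppose $y$ failed a visible rule check on a wide plate in $Q_{0.8L}$. All that this check reads for that plate is constant along one of its sides. So $L^{0.49}$ translates would fail in $y$, and almost all of them in $\sigma$. This again exceeds the allowed weight.

On the other plates define $y$ by the rule, taking the orders in decreasing sequence and each tube from the top. The rule gives one value on a whole plate, because the parent obeys the hold rule. Near the boundary we lose a layer of width at most $2n_{m_*+1}$ for each order, hence $O(L^{0.51})$ in total. So $F_h(Q_{L/2})=0$ in $y$.

\emph{Step 3: few sites are spoiled.} Fix $u\in Q_{L/4}$ lying in no seed of stage at most $h$. We must show that $\sigma(u)=y(u)$. Every cube $Q\subset Q_L$ of stage $j$ containing $u$ satisfies
\begin{equation}\label{light}
F_{\min(j,h)}(Q)<|Q|/100 .
\end{equation}
A blot of extent $t>r$ meeting $Q_r(u)$ would put $t$ faulty bonds into $Q_{2t}(u)$, contrary to (\ref{light}). So blots meeting $Q_r(u)$ have extent at most $r$, and their extents sum to at most the number of faulty bonds in $Q_{2r}(u)$. In particular the addresses agree at $u$.

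Fix $m\le m_*$, and put $N=n_m$ and $r=N^{1.02}$. Call a site \emph{faulty} if it is an end of a faulty bond or the centre of a fault of radius $R_m$. By (\ref{light}), $Q_{6r}(u)$ has at most $N^{1.03}$ faulty sites. A site which is not faulty is \emph{misled} in direction $i$ if, for some $t$ and some $g$ with $|g-m|\le1$, exactly one of $\sigma,y$ reads generation $g$ and offset $t$ there in that direction.

Let $v\in Q_{2r}(u)$ be misled in direction $i$. Its reading window contains a site of a blot of $\alpha^i$, whose extent is at most $3r$. So both coordinate lines through $v$ normal to $e_i$ contain a faulty site in $Q_{6r}(u)$. In each of these two directions at most $N^{1.03}$ lines therefore meet such sites $v$. Their number is thus at most $5rN^{1.03}$.

If moreover $v\in Q_r(u)$, follow its interval of generation $g$ in the configuration which reads it. By (A), we meet either a faulty site or $w_g$ misled sites. So at most $N^{1.03}+5rN^{1.03}/w_{g}\le N^{1.06}$ lines in direction $i$ meet misled sites of $Q_r(u)$, where we take the smallest relevant $w_g$.

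By the Loomis-Whitney inequality \cite{LW}, the square of the cardinality of a subset of $\Z^3$ is at most the product of the cardinalities of its three projections. Hence $Q_r(u)$ has at most $N^{1.56}$ sites misled in each direction. It has at most $N^{1.6}$ sites which are faulty or misled, and we call these \emph{spoiled}.

\emph{Step 4: plates near $u$ are mostly right.} Put $t_3=0$ and $t_{k+1}=t_k+2n_m^{1.01}$, where $m=\lfloor k/3\rfloor$. We claim that a plate of order $k\le3m_*+3$ meeting $Q_{t_k}(u)$ has at most $n_m^{1.7}$ wrong sites. For $k=3m_*+3$ this follows from Step 2. Assume it for $k+1$, and use the notation of Step 3. All sites considered next lie in $Q_r(u)$.

A \emph{rim bond} joins a wrong site to a right site of the same plate. A rim bond of a parent plate is faulty, or carries an end mark in $\sigma$ but not in $y$. Either way it has a spoiled end. So the parent plates have at most $4N^{1.6}$ rim bonds in all.

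A plane normal to the tube of order $k$ meets a parent plate in a row, and the rows are no longer than the columns. The number of wrong sites in this row is at most twice the number of rim bonds of the plate. This is clear if no column is entirely wrong. If some column is, then at least half of the rows contain a rim bond, because fewer than half of the sites are wrong. So such a plane contains at most $8N^{1.6}$ wrong sites of the parent.

Let $v$ be a wrong site of our plate. By (B), either the segment of length $N^{1.01}$ above $v$ contains a spoiled site, or a parent register read from that segment contains a wrong site. These registers lie in at most $P_k$ planes, which do not depend on $v$. So there are at most $N^{1.6}(1+8P_kP_{k+1})\le N^{1.7}$ such $v$, as claimed.

\emph{Step 5: $u$ is right.} Each plate through $u$ contains a square which contains $u$ and in which fewer than half of the sites are wrong. For wide plates use Step 2, and for other plates having an order use Step 4. In the remaining case let $m\le m_*$ be the lower generation of the two sides. In a square of side $w_m$, every site which is not spoiled is blank in both $\sigma$ and $y$.

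Suppose $u$ is wrong, and let $t$ be the extent of its connected set of wrong sites in this square. The same argument with rows and columns gives at least $t/2$ rim bonds in $Q_t(u)$. A rim bond in direction $l$ is faulty or starts in a blot of $\alpha^l$. Such a blot meets the plate within a line, so it accounts for at most as many rim bonds as its extent. By (\ref{light}), $t/2\le2(4t+1)/100$, which is false.
\end{proof}

\begin{lemma}\label{L3}
Let $L$ be large and $h=h(L)$. If $\sigma\in\Omega_h$ has a fault which is visible at stage $h$ and contains $v$, then $F_h(Q_L(v))\ge L^{0.01}$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{L1}(a), the spanned boxes in $Q_L(v)$ of stage at most $h$ have size at most $L^{0.01}/c_0$. So this family is closed under merging, and no two of its maximal members can be merged.

Take $y$ from Lemma \ref{L2}. It differs from $\sigma$ within distance $\rho_h$ of $v$, so some maximal box is that close to $v$. If the current box has stage $j$ and another maximal box is within distance $b_j$, then the latter has a smaller stage, and we move to it. This stops within distance $C2^h$ of $v$, at a box $B$ such that $B^+$ meets no other maximal box. Then (R1) holds. Also $\sigma=y$ on $B^+\setminus B$, so (R2) holds. This contradicts $\sigma\in\Omega_h$.
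\end{proof}

\begin{lemma}\label{L4}
Fix a box $B$ of stage $j$ and a configuration on $B^+\setminus B$. Consider its extensions $\sigma\in\Omega_{j-1}$ in which $B$ is removable. Those with $E_B\le E$ have at most $e^{CE}$ different restrictions to $B$.
\end{lemma}

\begin{proof}
Since $E_B\ge1/100$, we may assume that $j$ is large. Divide the planes of each $d^i$ into \emph{pieces}, by joining neighbours whose bond is neither faulty nor exempted by an end mark. A piece inside $B$ is \emph{regular} if no faulty bond is within distance $1$ of it. It is then a rectangle $J\times J'$ bounded by end marks, say with $|J|\le|J'|$. Let $m$ be least with $|J|\le w_m$. The piece is \emph{heavy} if at least $|J'|/2$ of its sites are centres of faults of radius $R_m$. These faults are visible, so a heavy piece carries weight at least $c|J'|^{1/2}$.

We record the following:
\begin{itemize}
\item the faulty bonds in $B^+$, with the letters at their ends;
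\item the values on the irregular pieces inside $B$;
\item for each heavy piece, one such centre, the index $i$ and the value.
\end{itemize}
The record has at most $CE$ entries, and it determines the address and the pieces.

Suppose two extensions with the same record differ on a piece inside $B$. This piece is regular, and heavy in neither. So some line parallel to $J$ has no fault of radius $R_m$ in either extension. By (A), $J$ is a copy of $I_m$, and the rule holds on that line. The two values differ, so the rule has an order $k$. This order is determined by $i$ and the level of $J$. The rule reads a site at which the extensions differ, and the piece of that site has an order defined in the same way. A reading uses only letters of its own interval. So that piece either has order $k$ and lies higher, or has order $k+1$. Choosing the first piece with maximal order, and then with maximal height, gives a contradiction. Thus the record determines $\sigma$ on $B$.

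It remains to count the positions of the faulty bonds and the chosen centres. Let $L\le b_j/2$ be large. At most $CEL^{-1/2}$ heavy pieces have $|J'|>L$. Lemma \ref{L3} applies at every other recorded position $v$, and $Q_L(v)\subset B^+$. Taking a maximal family of such cubes which are disjoint, we see that all positions are covered by $CEL^{-0.01}$ cubes of side $L$.

Now describe the set of positions by dyadic subdivision, using eight bits for each occupied cube. The number of bits is at most
\[
CE\Big(\sum_{l\ge0}2^{-0.01l}+j\,b_j^{-0.01}\Big)\le CE .
\]
The rest of the record takes a bounded number of bits per entry.
\end{proof}

By Lemmas \ref{L1}(a) and \ref{L4}, for large $\beta$ the sum over these restrictions satisfies
\begin{equation}\label{peierls}
\sum e^{-\beta E_B/4}\le e^{-c\beta2^j}.
\end{equation}

\subsection{Gibbs states: proof of Theorem 1}

\noindent{\bf The correction $\Psi_\beta$.} Let $U_j$ be the total weight of the faults of size at most $\rho_j+2^j$. A \emph{$j$-excitation} of $y\in\Omega_j$ is a configuration $\sigma\in\Omega_{j-1}$ with $D_j\sigma=y$ and finitely many removed boxes. The invisible checks contribute at most $1/200\le E_B/2$ for each box, so
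\begin{equation}\label{gain}
U_j(\sigma)-U_j(y)\ge\tfrac12\sum_BE_B .
\end{equation}
Let $Z_{j,\Lambda}(y)$ be the sum of $e^{-\beta(U_j(\sigma)-U_j(y))}$ over the $j$-excitations whose boxes lie in a finite cube $\Lambda$.

Join two boxes if their distance is at most $C2^j$, and call a connected finite family of boxes a \emph{polymer}. The conditions defining an excitation are local, and they hold automatically far from its boxes because $y\in\Omega_j$. For large $C$, both these conditions and the energy therefore split over polymers. So $Z_{j,\Lambda}(y)$ is a hard-core polymer partition function. By (\ref{peierls}) and (\ref{gain}), a polymer $\Gamma$ of $n(\Gamma)$ boxes has weight at most $e^{-c\beta2^jn(\Gamma)}$. This weight depends only on $y$ within distance $C2^j$ of $\Gamma$.

We use the theorem of Koteck\'y and Preiss \cite{KP}. Let $n,q\ge0$ be functions on polymers, and write $\not\sim$ for incompatibility. Suppose that for all $\Gamma$
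\[
\sum_{\Gamma'\not\sim\Gamma}|{\rm weight}(\Gamma')|\,e^{n(\Gamma')+q(\Gamma')}\le n(\Gamma).
\]
Then $\ln Z$ is a sum of terms $\phi({\cal C})$ over clusters $\cal C$ of polymers. Each term depends only on the weights in $\cal C$, and
\[
\sum_{{\cal C}\not\sim\Gamma}|\phi({\cal C})|\exp\sum_{\Gamma'\in{\cal C}}q(\Gamma')\le n(\Gamma).
\]
A box has at most $C2^{6j}$ neighbours, so the hypothesis holds for large $\beta$ with $q=c\beta2^jn/2$. The bound is uniform in $y$, since $|\phi({\cal C})|$ is largest when each weight is replaced by minus its upper bound. We obtain $\ln Z_{j,\Lambda}(y)=\sum_{{\cal C}\subset\Lambda}\phi_j({\cal C};y)$, and we define
\[
\Psi_\beta(\sigma)=\sum_{j\ge1}\sum_{\cal C}\phi_j({\cal C};\sigma_j).
\]
Each term depends only on $\sigma$ within distance $C2^j$ of $\cal C$. Hence $\|\Psi_\beta\|_1\le\sum_je^{-c\beta2^j}$.

\medskip\noindent{\bf Finite volumes.} Fix $y\in Y$ and a cube $\Lambda$. Start from $y$ at a stage larger than that of $\Lambda$, and go down through the stages. Given $\sigma_j$, choose a $j$-excitation $\sigma_{j-1}$ of it with boxes in $\Lambda$, with probability
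\[
e^{-\beta(U_j(\sigma_{j-1})-U_j(\sigma_j))}/Z_{j,\Lambda}(\sigma_j).
\]
The final configuration $\sigma=\sigma_0$ determines the whole sequence, and the energies telescope to (\ref{ham}). So its law is
\begin{equation}\label{law}
P_{\Lambda,y}(\sigma)=\exp\Big(-\beta H(\sigma)-\sum_j\sum_{{\cal C}\subset\Lambda}\phi_j({\cal C};\sigma_j)\Big).
\end{equation}
This holds for every $\sigma$ whose removed boxes all lie in $\Lambda$ and for which $\sigma_j=y$ eventually.

Given $\sigma_j$, the probability that specified polymers and fillings occur is at most the product of their weights. Put $\eta_J=e^{-c\beta2^J}$, with $c$ small. Then (\ref{peierls}) and (\ref{gain}) give, for all sites $v$, finite sets $V$ and $J\ge0$,
\begin{align}
P_{\Lambda,y}(v\text{ lies in a box removed at a stage}>J)&\le\eta_J,\label{rare}\\
{\mathbb E}_{\Lambda,y}\exp\Big(\frac\beta4\sum_{j>J}\ \sum_{B\cap V\ne\emptyset}E_B\Big)&\le e^{\eta_J\#V}.\label{moment}
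\end{align}
The inner sum is over the boxes removed at stage $j$.

To pass to infinite volume we need to control local changes. Call $\sigma$ \emph{$J$-quiet} if $\sigma_j$ converges to some $y\in Y$ and, for $j>J$, no box removed at stage $j$ meets $Q_{8D2^j}(0)$.

\begin{lemma}\label{L5}
Let $\sigma$ be $J$-quiet with limit $y$, and let $\sigma'=\sigma$ outside $Q_{2^J}(0)$. Then $\sigma'_j=\sigma_j$ for all $j\ge J'$, where $J'$ depends only on $J$ and $y$.
\end{lemma}

\begin{proof}
For $j\ge J$ we have $\sigma_j'=\sigma_j$ outside $Q_{3D2^j}(0)$, and $\sigma_j=y$ in $Q_{16D2^j}(0)$. Let $z_J$ equal $\sigma'_J$ in $Q_{3D2^J}(0)$ and $y$ elsewhere. By locality $z_J\in\Omega_J$. Put $z_j=D_jz_{j-1}$. By induction, $z_j=\sigma'_j$ in $Q_{16D2^j}(0)$ and $z_j=y$ outside $Q_{3D2^j}(0)$.

The total weight of the faults of $z_J$ is finite, and each removal lowers it by at least $1/200$. So $z_j$ is eventually a fixed configuration $z\in\bigcap_j\Omega_j$. By Lemma \ref{L3}, $z$ has no fault.

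Now $z$ and $y$ belong to $Y$ and differ at finitely many sites. Their addresses agree, being constant on planes. If their data differed, the rule would be contradicted on a differing plate of maximal order and then maximal height. So $z=y$. There are only finitely many possible $z_J$, so $J'$ can be chosen uniformly.
\end{proof}

We define $\pi$ on the set of configurations all of whose translates are $J$-quiet for some $J$, which may depend on the translate. By Lemma \ref{L5} this is a tail event and $\pi$ is tail measurable.

\medskip\noindent{\bf Proof of (i).} Fix a finite set $V$ and a large $J$. By (\ref{rare}), $\sigma$ is $J$-quiet except with a probability which tends to zero as $J\to\infty$, uniformly in $\Lambda$. For such $\sigma$ and for large $\Lambda$, Lemma \ref{L5} shows that (\ref{law}) applies to every modification of $\sigma$ in $V$. The conditional law in $V$ is then the Gibbs kernel of the interaction in (\ref{law}). This converges uniformly to the kernel of $\beta H+\Psi_\beta$.

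So the error in each DLR equation tends to zero as $\Lambda\uparrow\Z^3$, and any limit point $\mu_y$ is a Gibbs state. It inherits (\ref{rare}) and the bound $\mu_y(\sigma_j(v)\ne y(v))\le\eta_j$. The Borel-Cantelli lemma gives (i).

\medskip\noindent{\bf Proof of (ii).} Let $\mu$ be a translation-invariant Gibbs state. Let $f$ be a local function, and let $f_V$ be the sum of its translates over a cube $V$. Two Gibbs states of one summable interaction differ on a large cube by a factor at most $e^{o(\#V)}$. By Jensen's inequality, therefore,
\[
\mu_y(e^{tf_V})\le e^{(\eta+o(1))\#V}\quad\text{implies}\quad t\mu(f)\le\eta .
\]
We apply this twice, using (\ref{moment}).

First let $f$ indicate that the origin lies in a box removed at stage $j$. Then $f_V\le100\cdot8^j\sum E_B$, summed over such boxes meeting $V$. So $\mu(f)\le400\cdot8^j\eta_{j-1}/\beta$.

Next let $f$ indicate that a fixed check $\chi$ fails in $\sigma_j$, with $j$ so large that $\chi$ is visible. Under $P_{\Lambda,y}$ each failing translate is repaired at a later stage, and is then counted in some $E_B$. So $\mu(f)\le4\eta_j/(\beta\,{\rm weight}(\chi))$, which tends to zero.

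Thus $\mu$-almost surely $\sigma_j$ converges, its limit has no faults, and $\pi$ is defined. The first bound also gives $\mu(\sigma(0)\ne\pi(\sigma)(0))\le e^{-c\beta}$. In almost every extremal component, $\pi$ is a constant $y\in Y$. A period of the component would be a period of $y$, and there is none.

Finally let $\lambda$ be an invariant measure on $Y$. Take a limit point of the joint laws $\lambda(dy)P_{\Lambda,y}(d\sigma)$, and then a limit point of the averages of its translates. The marginal of $\sigma$ is a translation-invariant Gibbs state, by the proof of (i) and dominated convergence. The bounds on $\sigma_j(v)\ne y(v)$ persist. So $\pi(\sigma)=y$ almost surely, and $\pi$ has law $\lambda$.

\medskip\noindent{\bf Proof of (iii).} Take a limit of the empirical measures of the words $W_m$. Under it, the origin lies in a block $W_g$ at distance more than $r$ from its ends with probability at least
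\[
1-\sum_{m>g}\frac2{Mm^2}-\frac{2r+2}{n_g}.
\]
Use independent copies in the three directions, with Thue-Morse rows. This gives an invariant law on regular addresses. Under it the origin lies in a cell of order $3$ with probability at least $1-\epsilon/2$.

Apply (ii) to the law of $y(x,\alpha)$, where $x$ is independent of $\alpha$ and has law $\nu$. Let $\xi(\sigma)$ be the configuration $x$ read from $\pi(\sigma)$. Let $\varphi$ read the letter at the origin from the cell of order $3$ containing it, if there is one. This is a local function, and its error probability is at most $\epsilon/2+Ce^{-c\beta}$. \qed

\subsection{Orders which cannot occur: proof of Theorem 2}

We construct more random blocks than any interaction can describe. Let $N_0$ be large and $N_k=N_{k-1}^4$. In case (a) put $q_k=N_k$ and $r_k=k$. In case (b) put $q_k=\lceil\exp((\ln N_k)^b)\rceil$ and $r_k=\lceil(\ln N_k)^\theta\rceil$, where $1<\theta<b/3$.

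The $0$-blocks are the constant cubes of side $N_0$ over an alphabet $A$ of $q_0$ letters. A $k$-block is a cube of side $N=N_k$, formed as an array of $m=N^{9/4}$ of the $(k-1)$-blocks. We choose a list of $q_k$ such blocks, with all entries independent and uniform. With probability close to one the list has the following two properties, by Hoeffding's inequality and a variance bound respectively.
\begin{itemize}
\item Any two blocks agree in at most a fraction $1/q_{k-1}+2^{-k-5}$ of their entries. By induction they differ on at least half of their sites.
\item The empirical law of all entries is within $2^{-k-5}$ of the uniform law in total variation.
\end{itemize}

A \emph{model} at level $k$ consists of a set $S=\{1,\ldots,s\}$ with $s\le k$ and two functions $U,\psi$ on $S^{Q_{r_k}(0)}$. Here $U$ takes values in $N^{-4}\Z\cap[-N,N]$, and $\psi$ takes values in $A$. There are at most $e^{q_k/2}$ models. Let $P_\omega$ be the Gibbs distribution on $Q_{N+r_k}(0)$ with boundary condition $\omega$, for the energy given by the translates of $U$. There are at most $k^{Cr_kN^2}$ relevant boundary conditions.

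For $t\in(-N,0]^3$ and an array $w$, let ${\cal E}(t,w)$ be the event that the translates of $\psi$ reproduce $w$ on at least $99\%$ of $t+[0,N)^3$. The model \emph{explains} $w$ if
\[
P_\omega({\cal E}(t,w))\ge(100q_kN^3)^{-1}\quad\text{for some }\omega,t .
\]
Fix $\omega$ and $t$. Among the arrays satisfying this inequality, choose a maximal family in which any two differ on more than $2\%$ of the sites. Their events are disjoint, so the family has at most $100q_kN^3$ members. Every array satisfying the inequality shares at least $96\%$ of its entries with one of them. So the fraction of all arrays which the model explains is at most
\[
k^{Cr_kN^2}\cdot100q_kN^6\cdot2^mq_{k-1}^{-0.96m}\le e^{-2m}.
\]
The probability that it explains more than half of our list is at most $2^{q_k}e^{-mq_k}\le e^{-q_k}$. Hence we can fix the lists successively so that both properties hold and no model explains more than half of a list.

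Let $X$ consist of the configurations which, for every $k$, are tiled by $k$-blocks along a translate of $N_k\Z^3$. For $N_{k-1}<n\le N_k$ we have $p_X(n)\le N_k^3q_k^8$ and $N_k\le n^4$. This gives the stated complexities. Tile space by independent uniform $K$-blocks on a uniformly shifted grid, and take a limit point as $K\to\infty$, keeping track of all the grids. This gives an invariant measure $\nu$ on $X$. The $k$-block $w$ containing the origin has a law within $1/32$ of the uniform one.

Suppose a Gibbs state $\mu$ of the excluded kind realizes $\nu$ through a map $\xi$. Couple $\sigma$ with the grids through $\xi(\sigma)$. Choose a local function $\psi$ with $\mu(\psi(\sigma)\ne\xi(\sigma)(0))<10^{-4}$. For large $k$, truncating and rounding the interaction gives a model whose distributions $P_\omega$ are within a factor $2$ of the conditional laws of $\mu$. In case (b) this uses $N^3e^{-\kappa r_k}\to0$.

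Let $t$ be the lowest corner of $w$. By Markov's inequality, ${\cal E}(t,w)$ has probability at least $0.91$. The union of the events ${\cal E}(t',w')$, over all $t'$ and all unexplained $w'$ in the list, has probability at most $0.02$. So $w$ is explained with probability at least $0.89$. But this probability is at most $1/2+1/32$, a contradiction. \qed

\section{Generalizations and open problems}

The proof also applies to layered orders, with no condition on complexity. Drop the data, and let the legal words in direction $i$ be those of an arbitrary non-empty one-dimensional subshift $X_i$. Lemma \ref{L2} then reduces to Step 1 and the first paragraph of Step 3, and the record in Lemma \ref{L4} contains only faulty bonds. Parts (i) and (ii) of Theorem 1 hold with $Y$ the product of the three layered systems. The statement about periods holds if no $X_i$ has a periodic point.

In particular, take $X_0$ to be the Thue-Morse subshift and the other two to be single points. Every translation-invariant Gibbs state is then a small perturbation of the stacked Thue-Morse measure. So there is a model of the type in \cite{EMZ} for which the ``exotic'' states considered there do not exist.

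For general $X$, the set $Y$ contains addresses with infinite intervals, and the corresponding phases need not carry $X$. The phases which do carry $X$ also carry the order of the address. We do not know whether a uniquely ergodic $X$ of polynomial complexity can always be obtained with a unique translation-invariant Gibbs state and no additional order.

It is also open whether the correction $\Psi_\beta$ can be avoided, and whether Theorem 1 holds in two dimensions. Finally, the largest complexity for which every subshift can be realized by an exponentially decaying interaction lies between polynomial growth and $\exp((\log n)^{3+o(1)})$. We have not determined it.

\end{document}
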